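\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\up}{\underline{p}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Top Fourier coefficients from one Whittaker coefficient]{Top Fourier coefficients of residual Eisenstein series induced from Speh representations, from one degenerate Whittaker coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Soudry described the poles of the Eisenstein series induced from a Speh representation to a symplectic or metaplectic group, and the top nilpotent orbits of the residues. We give a direct proof, which does not use descent. One Eulerian degenerate Whittaker coefficient shows that each pole occurs and bounds its orbit from below. Linear algebra at one unramified place bounds the orbit from above. In two families of cases the orbit originally stated is too large, and we determine the correct one.
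\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$, with adele ring $\BA$, and a self-dual cuspidal automorphic representation $\tau$ of $\GL_n(\BA)$, other than the trivial character of $\GL_1(\BA)$. Write $\Delta(\tau,m)$ for the Speh representation of $\GL_{mn}(\BA)$ \cite{MW89}. We treat the symplectic group $\Sp^{(1)}_{2mn}(\BA)$ and its double cover $\Sp^{(2)}_{2mn}(\BA)$ together. For $\epsilon=1,2$, let $E(f_s)$ be the Eisenstein series attached to a smooth, holomorphic section $f_s$ of
$$
\rho_{m,s}=\Ind_{Q^{(\epsilon)}(\BA)}^{\Sp^{(\epsilon)}_{2mn}(\BA)}\Delta(\tau,m)\,\gamma\,|\det|^s .
$$
Here $Q$ is the Siegel parabolic subgroup. The factor $\gamma$ is $1$ if $\epsilon=1$, and is the Weil factor of a fixed nontrivial character $\psi$ of $F\backslash\BA$ if $\epsilon=2$. Put $\eta_1=\wedge^2$ and $\eta_2=\vee^2$. Let $\Lambda_m$ be the set of $e>0$ such that
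$$
r=m-2e
$$
is a nonnegative integer, which is even if $L(\tau,\eta_\epsilon,s)$ has a pole at $s=1$, and odd otherwise. For $e\in\Lambda_m$, put
\begin{equation}\label{pe}
\up_e=\begin{cases}((2n)^r,\,n^{4e}),& n\text{ even},\\
((2n)^r,\,n+1,\,n^{4e-2},\,n-1),& n\text{ odd}.\end{cases}
\end{equation}

\medskip
{\bf Theorem.} If $L(\tau,\wedge^2,s)$ has a pole at $s=1$, assume that $L(\tau,\frac12)\ne0$. Then the poles of $E(f_s)$ in $\re(s)\ge0$ are the points of $\Lambda_m$. They are simple, and $\up_e$ is the unique maximal partition supporting the residues at $s=e$.
\medskip

This is the main theorem of Ginzburg and Soudry \cite[Theorem 2.2]{GS}, with a necessary correction. We prove all of their assertions on poles. We prove their formula for the orbit when $n$ is even and the central character $\omega_\tau$ is trivial, which includes the whole $\wedge^2$ case, and when $n$ is odd and $e=\frac12$. \emph{In the remaining cases their formula is false}, and \eqref{pe} replaces it. Section 2 gives two counterexamples that are independent of our proof. We refer throughout to the arXiv version of \cite{GS} of December 2020, and have not compared it with later versions.

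The proof in \cite{GS} is an induction which alternates between the two groups. It rests on the descent identity of \cite{GS18}, on a surjectivity statement for the local descent, and on the bounds of \cite{GS20}. The pole $s=\frac m2$ needs a separate argument, by chains of root exchanges and Fourier expansions; see also \cite{L13}. The descent method has since been carried to other Eisenstein series in \cite{HL26}.

We use none of these results. The partition $((2n)^r,n^{4e})$ belongs to a regular nilpotent element of a Levi subgroup, so it can be detected by a character of the maximal unipotent subgroup. For a suitable section, the corresponding coefficient of $E(f_s)$ is an explicit quotient of partial $L$-functions, with a pole at $s=e$ (Section 4). This gives the existence of the pole and the lower bound for the orbit at once, with no induction, for both groups and both types of $\tau$. The upper bound comes from a dimension count (Section 5), and a short argument with exponents excludes other poles (Section 3).

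The general theorems that we quote are stated in Section 2. Besides the standard theory of Eisenstein series, they are two theorems on Fourier coefficients of arbitrary automorphic forms \cite{GGS17,JLS16}, and the existence of Arthur parameters \cite{A13,GI18}. The latter is used only in Lemma \ref{par}. The proof in \cite{GS} depends on \cite{A13} as well, through \cite{JLZ13}, but not on \cite{GI18}.

Several of the ideas are borrowed. Section 3 follows Jiang, Liu and Zhang \cite{JLZ13}, who located the possible poles for $\epsilon=1$ using a recursion for constant terms, going back to Kudla and Rallis \cite{KR94}, and Arthur's classification. Degenerate Whittaker coefficients were used to find top orbits on general linear groups by Cai \cite{C18} and by Liu and Xu \cite{LX}. Jiang and Liu \cite{JL16} treated rightmost poles of related series, and raised the orbit for odd $n$ as we do. Removing Bruhat cells by a support condition, and bounding orbits at an unramified place, are devices that also appear in \cite{GS,GS20}. Lemma \ref{loc} is an elementary form of the relation between induced representations and induced orbits \cite{MW87}.

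\medskip
{\bf Notation}
\medskip

Let $G=\Sp_{2mn}$, with Lie algebra $\fg$, upper triangular maximal unipotent subgroup $N$, and simple roots $\be_p-\be_{p+1}$ and $2\be_{mn}$. Let $U$ be the unipotent radical of $Q$, and $\bar U$ its opposite. The standard parabolic subgroup with Levi part $\GL_n\times\Sp_{2(m-1)n}$ is $Q_n$, and the one with Levi part $\GL_n^m$ is $Q_{n^m}$. In $\GL_{mn}$, the standard unipotent radicals are $V_{n_1,\dots,n_l}$, and the maximal one is $Z$. Unipotent groups are lifted canonically to the cover, and $[R]=R(F)\backslash R(\BA)$. Induction is normalized. From now on we omit $\gamma$ from inducing data, and take Satake parameters relative to it. We write $\pi[x]=\pi|\det|^x$, and
$$
x_j=s+j-\frac{m+1}2,\qquad 1\le j\le m.
$$

Complete a nilpotent $Y\in\fg(F)$ to an $\mathfrak{sl}_2$-triple with $[h,Y]=-2Y$, and grade $\fg$ by $h$. Put $N_Y=\exp\fg_{\ge2}$ and $\psi_Y(\exp X)=\psi(\tr(YX))$. A partition \emph{supports} a space $\pi$ of automorphic forms if, for some $Y$ of that Jordan type, the integral $\int_{[N_Y]}\xi(u)\psi_Y^{-1}(u)\,du$ is nonzero for some $\xi\in\pi$ \cite{GRS03}. The set of maximal such partitions, in the dominance order, is $\CO(\pi)$.

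\section{Preliminaries and statement of the main theorem}

{\bf 1. The main theorem}
\medskip

\begin{thm}\label{main}
Let $m\ge1$ and $\epsilon\in\{1,2\}$. If $L(\tau,\wedge^2,s)$ has a pole at $s=1$, assume that $L(\tau,\frac12)\neq0$.
\begin{enumerate}
\item As the section varies, the set of poles of $E(f_s)$ in $\re(s)\ge0$ is $\Lambda_m$. The poles are simple and the residues are square-integrable.
\item Let $\CE_e$ be the space of residues at $e\in\Lambda_m$. Then $\CO(\CE_e)=\{\up_e\}$.
\end{enumerate}
\end{thm}

Explicitly, $\Lambda_m$ consists of the positive terms of $\frac m2,\frac m2-1,\dots$ if $L(\tau,\eta_\epsilon,s)$ has a pole at $s=1$, and of $\frac{m-1}2,\frac{m-1}2-1,\dots$ otherwise. These are the lists of \cite{GS}. The partitions given there differ from \eqref{pe} in exactly two cases.

(a) For $n$ odd and $e\ge1$, \cite{GS} has $((2n)^r,(n+1)^{2e},(n-1)^{2e})$. For $n=\epsilon=1$ this is $(2^m)$. But those residues are theta lifts from quadratic spaces of dimension $r+1<m$ \cite{KR94}, so they have no nonsingular Fourier coefficient along $U$.

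(b) For $n$ even and $\omega_\tau\ne1$, \cite{GS} has $((2n)^r,(n+2)^{2e},(n-2)^{2e})$. For $n=\epsilon=2$, $m=1$ and $\tau$ dihedral this is $(4)$, so the residue would be generic. But the Whittaker coefficients of this Eisenstein series are holomorphic at $s=\frac12$, as noted in \cite[Section 4]{GS}. In general, \cite{GS} bounds the orbit at a place where $\omega_{\tau_v}\neq1$, whereas a place where $\omega_{\tau_v}=1$ gives a smaller bound.

\medskip
{\bf 2. Speh representations and Eisenstein series}
\medskip

As in \cite{GS}, sections are smooth. The continued Eisenstein series depends continuously on the section (cf.\ \cite{La08}), so orders of poles and nonvanishing of Fourier coefficients may be tested on $K$-finite sections. The book \cite{MW95} includes covering groups.

\smallskip
(A) \cite{MW89,JL13} The constant term of $\Delta(\tau,m)$ along $V_{n_1,\dots,n_l}$ vanishes unless $n$ divides each $n_i$. In that case it lies in a twist of $\bigotimes_i\Delta(\tau,n_i/n)$. Along $V_{n^m}$, it embeds $\Delta(\tau,m)[s]$ in $\Ind(\tau[x_1]\otimes\cdots\otimes\tau[x_m])$. For $m>1$, $\Delta(\tau,m)$ is not generic. Consequently, if a character of $[Z]$ is nontrivial on exactly the simple roots of $\GL_{n_1}\times\cdots\times\GL_{n_l}$, then the corresponding coefficient of $\Delta(\tau,m)$ is nonzero if and only if all $n_i=n$.

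\smallskip
(B) \cite[IV.3.11, VI.2.1]{MW95} The series $E(f_s)$ is holomorphic on $\re(s)=0$. For $m=1$, its poles in $\re(s)>0$ are simple, with square-integrable residues. The global intertwining operator on $\Ind(\tau[x]\otimes\tau[y])$ is holomorphic for $\re(x-y)\ge0$, apart from a simple pole at $x-y=1$ \cite{MW89}.

\smallskip
(C) \cite[I.3.7, I.4.11]{MW95} An automorphic form with cuspidal support on $Q_{n^m}$, such as a Laurent coefficient of $E(f_s)$, is determined by its constant term along $Q_{n^m}$. It is square-integrable if and only if each exponent $(y_1,\dots,y_m)$ of this constant term satisfies $\re(y_1+\cdots+y_j)<0$ for all $j$.

\smallskip
(D) \cite[Theorem 1.5.2]{A13}, \cite[Theorem 1.1]{GI18} An irreducible representation in the discrete spectrum of $\Sp^{(\epsilon)}_{2mn}(\BA)$, genuine if $\epsilon=2$, has at almost all places the Satake parameters of an isobaric sum of strings
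$$
\tau_i[\tfrac{1-b_i}2]\boxplus\tau_i[\tfrac{3-b_i}2]\boxplus\cdots\boxplus\tau_i[\tfrac{b_i-1}2].
$$
Here $\tau_i$ is self-dual and cuspidal, and $b_i$ is even if and only if $L(\tau_i,\eta_\epsilon,s)$ has a pole at $s=1$.

\medskip
{\bf 3. Unramified factors}
\medskip

Let $S$ be a sufficiently large finite set of places. Put $\ell(x)=L^S(\tau\times\tau,x)$, and
\begin{align*}
c(x)&=\frac{L^S(\tau,x)L^S(\tau,\wedge^2,2x)}{L^S(\tau,x+1)L^S(\tau,\wedge^2,2x+1)},&
b(x)&=\frac1{L^S(\tau,x+1)L^S(\tau,\wedge^2,2x+1)}&&(\epsilon=1),\\
c(x)&=\frac{L^S(\tau,\vee^2,2x)}{L^S(\tau,\vee^2,2x+1)},&
b(x)&=\frac{L^S(\tau,x+\frac12)}{L^S(\tau,\vee^2,2x+1)}&&(\epsilon=2).
\end{align*}

(E) The Gindikin--Karpelevich and Casselman--Shalika formulas give the following products over $v\notin S$, for normalized spherical sections. See \cite{Sh10}, and \cite{BFH91,Sz10} for $\epsilon=2$. On $\GL_{2n}$, for $\tau[x]\otimes\tau[y]$, the intertwining operator gives $\ell(x-y)/\ell(x-y+1)$ and the Jacquet integral gives $1/\ell(x-y+1)$. On $\Sp^{(\epsilon)}_{2n}$, for $\tau[x]$, they give $c(x)$ and $b(x)$, respectively. When $\epsilon=2$, the last statement holds for a suitable nontrivial character of the long simple root group, which we fix.

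\smallskip
(F) \cite{JS76,JS81,Sh81} These partial $L$-functions are finite and nonzero at real points greater than $1$. At $1$, the function $\ell$ and exactly one of $L^S(\tau,\wedge^2,\cdot)$, $L^S(\tau,\vee^2,\cdot)$ have a simple pole. The other one and $L^S(\tau,\cdot)$ are finite and nonzero there. The local factors $L(\tau_v,\frac12)$ are finite, so $L(\tau,\frac12)\neq0$ implies $L^S(\tau,\frac12)\ne0$. If $n$ is odd, the pole belongs to $\vee^2$.

\medskip
{\bf 4. Fourier coefficients}
\medskip

Let $\pi$ be a space of smooth automorphic forms, stable under right translations and genuine if $\epsilon=2$.

\smallskip
(G) \cite[Theorem C]{GGS17}; see \cite[Section 1.2]{GGKPS} for covers. Let $Y$ be a linear combination of negative simple root vectors, and let $\chi(\exp X)=\psi(\tr(YX))$ on $N(\BA)$. If $\int_{[N]}\xi(u)\chi^{-1}(u)\,du\neq0$ for some $\xi\in\pi$, then the partition of $Y$ supports $\pi$.

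\smallskip
(H) \cite[Section 6 and Theorem 11.2]{JLS16} Let $\up$ support $\pi$, and let $i$ be an odd part of $\up$. Suppose that the number of even parts greater than $i$ is congruent to $\epsilon$ modulo $2$. Then the partition obtained by replacing one pair $(i,i)$ by $(i+1,i-1)$ supports $\pi$.

\smallskip
(I) \cite[Section 6]{BZ76} Let a unipotent group $R$ over a $p$-adic field act algebraically on a variety, and let $\mathcal F$ be an equivariant $l$-sheaf on the rational points. If the compactly supported sections of $\mathcal F$ carry a nonzero $(R,\chi)$-equivariant functional, then some fibre $\mathcal F_x$ carries a nonzero $(R_x,\chi)$-equivariant functional, where $R_x$ is the stabilizer of $x$.

\section{The possible poles of $E(f_s)$}

\begin{lem}\label{par}
Let $\re(s_0)>0$. If a nonzero square-integrable automorphic form has the Hecke eigenvalues of $\rho_{m,s_0}$ at almost all places, then $s_0\in\Lambda_m$.
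\end{lem}

\begin{proof}
The Satake parameters are those of the isobaric sum of the $2m$ representations $\tau[\pm x_j]$ at $s=s_0$, together with the trivial character if $\epsilon=1$. By (D) and the uniqueness of isobaric decompositions \cite{JS81}, this multiset is a union of strings. Since $\tau$ and the $\tau_i$ have quadratic central characters, $s_0$ is real. The largest exponent $x_m$ ends a string with $\tau_i=\tau$ and $b_i=2x_m+1=m+2s_0$. As $\tau\neq1$, we have $b_i\le2m$. Hence $m-2s_0=2m-b_i$ is a nonnegative integer, and (D) gives its parity.
\end{proof}

\begin{prop}\label{poles}
Every pole of $E(f_s)$ in $\re(s)\ge0$ lies in $\Lambda_m$, is simple, and has a square-integrable residue.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=1$, apply (B) and Lemma \ref{par}. In particular, the intertwining operator on $\rho_{1,x}$, which occurs in the constant term, is holomorphic for $\re(x)>\frac12$.

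Let $m\ge2$. The double cosets $Q\backslash G/Q_n$ are indexed by the dimension $i$ of the intersection of a Lagrangian with an isotropic $n$-space. The contribution of the $i$-th coset to the constant term along $Q_n$ involves the constant term of $\Delta(\tau,m)$ along $V_{i,(m-1)n,n-i}$. By (A), only $i=n$ and $i=0$ contribute. Thus
\begin{equation}\label{rec}
E(f_s)_{Q_n}=E'(f'_s)+E'(M(s)f''_s).
\end{equation}
Here $f'_s$ and $f''_s$ are the constant terms of $f_s$ along $V_{n,(m-1)n}$ and $V_{(m-1)n,n}$, $M(s)$ is a standard intertwining operator, and $E'$ forms the Eisenstein series on $\Sp^{(\epsilon)}_{2(m-1)n}$. On the Levi part, $f'_s$ and $M(s)f''_s$ lie in
$$
\tau[x_1]\otimes\rho_{m-1,s+\frac12}\qquad\text{and}\qquad\tau[-x_m]\otimes\rho_{m-1,s-\frac12}.
$$
Under the embedding in (A), $M(s)$ is a product of rank one operators. One is on $\Sp^{(\epsilon)}_{2n}$, at $x_m$. The others are on $\GL_{2n}$, at $x_j+x_m=2s+j-1$ for $1\le j<m$. So $M(s)f''_s$ is holomorphic for $\re(s)\ge\frac12$, apart from at most a simple pole at $s=\frac12$.

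Iterating \eqref{rec} writes the constant term along $Q_{n^m}$ as a sum of $2^m$ terms. Their exponents are obtained by removing the entries of $(x_1,\dots,x_m)$ one at a time from either end, changing the sign of those taken from the right. After $a$ entries from the left and $a'$ from the right, the partial sum is
\begin{equation}\label{sum}
a\Big(s-\frac{m-a}2\Big)-a'\Big(s+\frac{m-a'}2\Big).
\end{equation}

Let $s_0$ be a pole, so that $\re(s_0)>0$ by (B). The leading Laurent coefficient $\xi$ has the Hecke eigenvalues of $\rho_{m,s_0}$ at almost all places.

Suppose that $\re(s_0)<\frac12$. Then \eqref{sum} has negative real part for $a+a'\ge1$, unless $a=m$. The only term with $a=m$ is a constant term of $f_s$ itself. It is holomorphic, so it does not contribute to $\xi$. By (C), $\xi$ is square-integrable, which contradicts Lemma \ref{par}.

Hence $\re(s_0)\ge\frac12$. We claim that each term of \eqref{rec} has at most a simple pole at $s_0$, and that the exponents of its residue have negative partial sums.
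\begin{itemize}
\item If the first term has a pole, then by induction it is simple, $s_0+\frac12\le\frac{m-1}2$, and the residue is square-integrable on $\Sp^{(\epsilon)}_{2(m-1)n}$. The first exponent is $s_0-\frac{m-1}2<0$, so the claim holds.
\item In the second term, the first exponent $-x_m$ has negative real part. If $s_0\ne\frac12$, then $M(s)f''_s$ is holomorphic at $s_0$, and the claim follows by induction. If $s_0=\frac12$, then $M(s)f''_s$ has at most a simple pole and $E'$ is holomorphic at $0$. By \eqref{sum}, applied to $m-1$ and $s=0$, the partial sums of the exponents of $E'$ are nonpositive there. The claim holds again.
\end{itemize}
By (C), the pole is simple and $\xi$ is square-integrable. By Lemma \ref{par}, $s_0\in\Lambda_m$.
\end{proof}

\section{A degenerate Whittaker coefficient of $E(f_s)$}

Fix $e\in\Lambda_m$, and write $r=m-2e=2k+\delta$ with $\delta\in\{0,1\}$. Consider the standard Levi subgroup
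$$
H=\GL_n^{2e}\times\GL_{2n}^k\times\Sp_{2\delta n}\subset G.
$$
Let $\chi$ be a character of $[N]$ which is nontrivial on exactly the simple roots of $H$. If $\delta=1$ and $\epsilon=2$, choose it on the long root as in (E). The corresponding element $Y$ is regular nilpotent in the Lie algebra of $H$, so its partition is $((2n)^r,n^{4e})$. Put
$$
E^\chi(f_s)=\int_{[N]}E(f_s)(u)\chi^{-1}(u)\,du.
$$

\begin{prop}\label{whit}
There are a finite set $S$ and a holomorphic section $f_s$ such that, up to a nonzero constant,
\begin{equation}\label{Phi}
E^\chi(f_s)=\prod_{\substack{i<j\\ i+j\ge r+2}}\frac{\ell(x_i+x_j)}{\ell(x_i+x_j+1)}\prod_{2i\ge r+2}c(x_i)\prod_{\substack{i<j\\ i+j=r+1}}\frac1{\ell(x_i+x_j+1)}\cdot b(x_{k+1})^\delta,
\end{equation}
where $1\le i,j\le m$.
\end{prop}

\begin{proof}
By analytic continuation, we may take $\re(s)$ large.

\emph{Unfolding.} To $\sigma\in\{\pm\}^{mn}$ attach the following Weyl element $w_\sigma$. It sends the $\be_p$ with $\sigma_p=+$, in order, to $\be_1,\be_2,\dots$, and the others, in order, to $-\be_{mn},-\be_{mn-1},\dots$. These elements represent $Q\backslash G/N$, and
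$$
w_\sigma Nw_\sigma^{-1}\cap Q=Z\cdot(w_\sigma Nw_\sigma^{-1}\cap U).
$$
Consider the contribution of $w_\sigma$ to $E^\chi(f_s)$. It vanishes if $w_\sigma$ takes a simple root of $H$ into $U$. So inside a factor of $H$ no $+$ is followed by a $-$, and if $\delta=1$ the last sign is $-$. Next, the integral over $[Z]$ is a coefficient of $\Delta(\tau,m)$ as in (A). Its blocks are the maximal runs of equal signs inside the factors of $H$, so all these runs must have length $n$. Therefore $\sigma$ is constant on each $\GL_n$, equals $(-^n,+^n)$ on each $\GL_{2n}$, and equals $-^n$ on $\Sp_{2n}$.

Among these sign vectors, exactly one has the largest number of minus signs, namely $(-^{2en},(-^n,+^n)^k,-^{\delta n})$. Let $w$ be its Weyl element, and $N_w=N\cap w^{-1}\bar Uw$. Its contribution is
\begin{equation}\label{euler}
\int_{N_w(\BA)}\lambda(f_s(wu))\chi^{-1}(u)\,du,
\end{equation}
where $\lambda\ne0$ is the constant term along $V_{n^m}$ followed by a Whittaker coefficient on $\GL_n^m$. By local uniqueness of Whittaker functionals, $\lambda$ is a product of local functionals $\lambda_v$.

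\emph{The places in $S$.} Choose a decomposable $\xi\in\Delta(\tau,m)$ with $\lambda(\xi)\neq0$, and a nonempty $S$ outside which all data are unramified. For $v\notin S$, take $f_{v,s}$ spherical and normalized. For $v\in S$, take $f_{v,s}$ supported in $Q\bar Uw$, with
$$
f_{v,s}(\bar uw)=\phi_v(\bar u)\xi_v,\qquad \bar u\in\bar U(F_v).
$$
Here $\phi_v\ge0$ is smooth, with small support near $1$, and $\phi_v(1)>0$.

On $Qw_\sigma N$, the rank of the lower left $mn\times mn$ block equals the number of minus signs in $\sigma$. Rank is lower semicontinuous, so the support of $f_{v,s}$ misses the cells with fewer minus signs than $w$. Hence $E^\chi(f_s)$ equals \eqref{euler}. Its factor at $v\in S$ is
$$
\lambda_v(\xi_v)\int_{N_w(F_v)}\phi_v(wuw^{-1})\chi_v^{-1}(u)\,du,
$$
which is nonzero and independent of $s$.

\emph{The places outside $S$.} By (A), $\lambda_v\circ f_{v,s}$ is the normalized spherical section of $\Ind(\tau_v[x_1]\otimes\cdots\otimes\tau_v[x_m])$, with each $\tau_v$ in its Whittaker model, evaluated at the identity of $\GL_n^m$. Write $w=w'w_H$, where $w'$ is attached to $(-^{2en},(+^n,-^n)^k,+^{\delta n})$ and $w_H$ is in the Weyl group of $H$. We have $N_w=(N_w\cap U_H)(N_w\cap H)$, where $U_H$ is the standard unipotent radical attached to $H$. The integral over the first factor is the intertwining operator of $w'$. Its target has the exponents
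\begin{equation}\label{target}
-x_m,\dots,-x_{r+1};\quad x_1,-x_r;\quad x_2,-x_{r-1};\quad\dots;\quad x_k,-x_{r+1-k};\quad x_{k+1},
\end{equation}
the last entry being present only if $\delta=1$. The integral over the second factor is the Jacquet integral of $H$ for these exponents.

Decompose the operator of $w'$ into rank one operators. The one at $x_i+x_j$, for $i<j$, occurs when the earlier of the entries $\pm x_i$, $\pm x_j$ of \eqref{target} has a minus sign. This means that $i+j\ge r+2$. The one at $x_i$ occurs when $x_i$ has changed sign, which means that $2i\ge r+2$. By (E), we get the first two products in \eqref{Phi}. The Jacquet integral gives the remaining factors, from the $k$ copies of $\GL_{2n}$ and from $\Sp_{2\delta n}$.
\end{proof}

\begin{cor}\label{lower}
Under the assumption of Theorem \ref{main}, each $e\in\Lambda_m$ is a pole of $E(f_s)$, and $((2n)^r,n^{4e})$ supports $\CE_e$.
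\end{cor}

\begin{proof}
At $s=e$ we have $x_i+x_j=i+j-r-1$ and $x_i=i-\frac{r+1}2$. We read off the order of \eqref{Phi} from (F). The first product has a simple pole for each pair with $i+j=r+2$. Since $r+1\le m$, there are $k+\delta$ such pairs. The third product has $k$ simple zeros. Every other factor is finite and nonzero, except possibly the one involving $x_{k+1}$.

If $\delta=0$, this factor is $c(x_{k+1})$, at $x_{k+1}=\frac12$. It has a simple pole, because $L^S(\tau,\eta_\epsilon,\cdot)$ has a pole at $1$ and, for $\epsilon=1$, $L^S(\tau,\frac12)\ne0$.

If $\delta=1$, it is $b(x_{k+1})$, at $x_{k+1}=0$. It is finite and nonzero, because $L^S(\tau,\eta_\epsilon,1)$ is finite and nonzero and, for $\epsilon=2$, $L^S(\tau,\frac12)\ne0$.

In both cases \eqref{Phi} has a simple pole at $e$. So $E(f_s)$ has a pole there, which is simple by Proposition \ref{poles}, and its residue has a nonzero $(N,\chi)$-coefficient. Now apply (G).
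\end{proof}

\section{An upper bound at one unramified place}

In the next lemma, all groups are over $F_v$, for a finite place $v$. For a nondegenerate quadratic space $V$ of dimension $d$, let $\Omega_V$ be the Weil representation attached to $V\otimes F_v^{2q}$, restricted to $\Sp_{2q}$ (or to its cover, if $d$ is odd). It is trivial if $q=0$.

\begin{lem}\label{loc}
Let $P\subset G$ be a parabolic subgroup with Levi part $\GL_{a_1}\times\cdots\times\GL_{a_l}\times\Sp_{2q}$. Let $\Pi$ be induced from $\Omega_V$ and characters of the factors $\GL_{a_i}$. Suppose that $\Pi$ has a nonzero $(N_Y,\psi_Y)$-equivariant functional, and that $Y$ has the partition $(p_1\ge p_2\ge\cdots)$. Then, for all $j$,
\begin{equation}\label{ineq}
p_1+\cdots+p_j\le 2\sum_{i=1}^l\min(j,a_i)+\min(j+d,2q).
\end{equation}
\end{lem}

\begin{proof}
Apply (I) to $N_Y$ acting on $P\backslash G$. Characters of $P$ are trivial on unipotent elements. So, after replacing $P$ by a conjugate, $\Omega_V$ has a nonzero $(R,\psi_Y)$-equivariant functional, where $R=N_Y\cap P$ acts through $\Sp_{2q}$. Let $\mathfrak r=\fg_{\ge2}\cap\mathfrak p$ be its Lie algebra.

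\emph{There is $A\in\mathfrak{sp}_{2q}$, of rank at most $d$, with $\tr(YX)=\tr(AX)$ for all $X\in\mathfrak r$.} Indeed, $R$ is unipotent, so it stabilizes a Lagrangian $\CL$ of $\mathbb W=V\otimes F_v^{2q}$. Realize $\Omega_V$ on the locally constant functions $\phi$ on $\mathbb W$, compactly supported modulo $\CL$, such that
$$
\phi(x+y)=\psi(\tfrac12\langle x,y\rangle)\phi(x),\qquad y\in\CL.
$$
An element $g\in R$ acts by $\phi\mapsto\phi(g^{-1}\,\cdot)$. If $Xx\in\CL$, then $\exp X$ acts on the fibre over $x+\CL$ by $\psi(\frac12\langle Xx,x\rangle)$. Apply (I) to $\mathbb W/\CL$. We get $x\in\mathbb W$ such that the linear form
$$
X\mapsto\tr(YX)-\tfrac12\langle Xx,x\rangle
$$
on $\mathfrak r$ vanishes whenever $Xx\in\CL$. It therefore equals $\langle Xx,y\rangle$ for some $y\in\CL$. Since $\langle Xy,y\rangle=0$, we obtain $\tr(YX)=\frac12\langle X(x+y),x+y\rangle$ on all of $\mathfrak r$. In an orthogonal basis of $V$, the right side becomes $\sum_{i=1}^d c_i\langle Xz_i,z_i\rangle$, with $c_i\in F_v$ and $z_i\in F_v^{2q}$. Take $A=\sum_ic_i\langle\,\cdot\,,z_i\rangle z_i$.

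Let $\mathfrak u_P$ be the nilradical of $\mathfrak p$. For the trace form, $Y-A\in\mathfrak r^\perp=\fg_{\ge-1}+\mathfrak u_P$. Hence there is an element
$$
T\in(A+\mathfrak u_P)\cap(Y+\fg_{\ge-1}).
$$
It preserves the flag of $P$. It is zero on the $2l$ graded pieces of dimensions $a_i$, and has rank at most $d$ on the middle piece.

Let $D\subset F_v^{2mn}$ be an $F_v[T]$-submodule generated by $j$ vectors. The polynomial ring is a principal ideal domain, so each graded piece $D'$ of $D$ is also generated by $j$ vectors. Thus $\dim D'\le j+\dim TD'$. Summing over the pieces, we see that $\dim D$ is at most the right side of \eqref{ineq}.

This bound, for all choices of $j$ vectors, is a closed condition on $T$, stable under conjugation and scaling. It passes to $Y=\lim_{t\to0}t^2\,\mathrm{Ad}(t^h)T$. Finally, the generators of the $j$ largest Jordan blocks of $Y$ generate a submodule of dimension $p_1+\cdots+p_j$.
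\end{proof}

\begin{prop}\label{upper}
Let $e\in\Lambda_m$. Every partition $\up$ supporting $\CE_e$ satisfies $\up\le\up_e$.
\end{prop}

\begin{proof}
Choose a $K$-finite decomposable section whose residue $\xi$ has a nonzero $(N_Y,\psi_Y)$-coefficient, with $Y$ of type $\up$. Since $\omega_\tau^2=1$, there are infinitely many places with $\omega_{\tau_v}=1$. Fix such a finite place $v$, of odd residual characteristic, where all data are unramified.

By Proposition \ref{poles}, taking residues is an intertwining map from $\rho_{m,e}$ to square-integrable forms. The module generated by $\xi$ under the group at $v$ is therefore unitary and admissible, and is generated by its one-dimensional space of spherical vectors. So it is the irreducible spherical constituent $\pi_v$ of the local component of $\rho_{m,e}$, and it has a nonzero $(N_Y,\psi_Y)$-equivariant functional. Twisted Jacquet functors are exact, so every representation with $\pi_v$ as a subquotient has such a functional.

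Let $n'=[n/2]$. As $\tau_v$ is self-dual with trivial central character, its parameter consists of unramified characters $\mu_1^{\pm1},\dots,\mu_{n'}^{\pm1}$, together with $1$ if $n$ is odd. At $s=e$, the multiset $\{\pm x_j\}$ is the union of the two strings centered at $0$ of lengths $r+4e$ and $r$. Using the Weyl group, replace each $\mu_i^{-1}|\cdot|^{x_j}$ by $\mu_i|\cdot|^{-x_j}$. We find that $\pi_v$ is a subquotient of the representation induced from
$$
\bigotimes_{i=1}^{n'}\big(\mu_i\circ{\det}_{\GL_{r+4e}}\otimes\mu_i\circ{\det}_{\GL_r}\big)\otimes\pi_0.
$$
Here $\pi_0$ is absent if $n$ is even. If $n$ is odd, it is the spherical representation of $\Sp^{(\epsilon)}_{2m}(F_v)$ with parameter $|\cdot|^{x_1},\dots,|\cdot|^{x_m}$. Put
$$
B_j=2n'\big(\min(j,r+4e)+\min(j,r)\big).
$$
These are the partial sums of the partition $((4n')^r,(2n')^{4e})$. If $n$ is even, Lemma \ref{loc} gives $p_1+\cdots+p_j\le B_j$, which is the assertion.

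Let $n$ be odd, so that $r\equiv\epsilon\pmod2$ by (F). We realize $\pi_0$ in two ways. First, it is a subquotient of the representation $I_0$ induced from the character $|\det|^{-e}$ of $\GL_m$. Second, let $V$ be a unimodular quadratic space of dimension $r+1$, with the discriminant for which $a\in\GL_m$ acts in the Schr\"odinger model $\mathcal S(V^m)$ of $\Omega_V$ by
$$
\phi\mapsto\gamma(\det a)|\det a|^{\frac{r+1}2}\phi(\,\cdot\,a).
$$
Since $\frac{r+1}2-\frac{m+1}2=-e$, the map $\phi\mapsto(g\mapsto\Omega_V(g)\phi(0))$ takes $\Omega_V$ to $I_0$. It sends the characteristic function of the standard lattice to a nonzero spherical vector. Hence $\pi_0$ is also a subquotient of $\Omega_V$.

Applying Lemma \ref{loc} to both realizations, we get
$$
p_1+\cdots+p_j\le B_j+\min(2j,\ j+r+1,\ 2m).
$$
The last term is the $j$-th partial sum of $(2^{r+1},1^{4e-2})$. Adding this partition, row by row, to $((2n-2)^r,(n-1)^{4e})$ gives $\up_e$.
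\end{proof}

\section{Proof of Theorem \ref{main}}

Part (1) is Proposition \ref{poles} together with Corollary \ref{lower}.

For Part (2), by Proposition \ref{upper} it suffices to show that $\up_e$ supports $\CE_e$. By Corollary \ref{lower}, $((2n)^r,n^{4e})$ supports $\CE_e$, and this is $\up_e$ when $n$ is even. When $n$ is odd, the number of even parts greater than $n$ is $r$, and $r\equiv\epsilon\pmod 2$. By (H), we may replace one pair $(n,n)$ by $(n+1,n-1)$, and the result is $\up_e$. \qed

\end{document}
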